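\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\w}{\wedge}
\newcommand{\hf}{\tfrac12}
\newcommand{\sy}[2]{\langle #1,#2\rangle}
\newcommand{\spn}{\mathrm{span}}

\title{\bf M5-brane Actions for Arbitrary Polarisations\\ and the 2+4 Formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To every Lagrangian subspace of the worldvolume 3-forms we associate an M5-brane action that is diffeomorphism invariant and kappa symmetric in any 11d supergravity background. The 1+5, dual 1+5 and 3+3 actions belong to this 55-parameter family. A constraint analysis gives the number of degrees of freedom of every member. Four explicit subfamilies, with 34, 34, 35 and 31 parameters, have no extra modes. Among the actions that remain non-singular when time is rescaled, there are no others with this property. In particular we obtain a complete M5-brane action in the 2+4 formulation, defined for all values of the field strength, and a dual 2+4 action with manifest $SO(1,3)\times SO(2)$ symmetry.
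\end{abstract}

\tableofcontents

\section{Introduction}

The M5-brane carries a 2-form whose field strength obeys a nonlinear self-duality condition, and actions that differ off shell can lead to this same condition. We call such an action complete if it is defined in every 11d supergravity background and is invariant under worldvolume diffeomorphisms and kappa symmetry. The first complete action \cite{PST,BLNPST,APPS}, the PST action, singles out one worldvolume direction, which may be timelike \cite{HT} or spacelike \cite{PS}. A second one, based on a 3+3 splitting, was found in \cite{KSV}. Ko and Vanichchapongjaroen \cite{KV16} added a third, the dual 1+5 action, and later covariantised it \cite{KV17}. They obtained it by relaxing some of the primary constraints of the Hamiltonian action, following De Castro and Restuccia \cite{DR}, and they asked whether other relaxations give further formulations. There is also a complete action \cite{V20} in Sen's approach \cite{Sen}, which contains an additional decoupled field that propagates.

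For the free field in flat space more splittings are known \cite{CH,Huang}. Among them, the 2+4 action of Chen and Ho has resisted completion. In \cite{KV15} it was made nonlinear in flat space, in terms of a root of a sextic equation, but no diffeomorphism invariant coupling to a metric was found. Recently Gustavsson \cite{Gus} extended the free 2+4 action to curved manifolds that have two commuting null conformal Killing vectors obeying further conditions. To our knowledge no complete 2+4 action has been given.

In this paper we treat all splittings at once. The datum that defines a formulation is a \emph{polarisation}, that is, a 10-dimensional space of 3-forms on which the wedge product vanishes. We write down a complete action for each polarisation and count its degrees of freedom. We then list all polarisations which give the correct count and satisfy a regularity condition obeyed by the 1+5, dual 1+5 and 3+3 actions. The list consists of four families. It answers the question of \cite{KV16} and contains the 2+4 action sought in \cite{KV15}.

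Besides the relaxation of constraints \cite{DR,KV16}, we use two earlier ideas. Belov and Moore \cite{BM} showed that an action for a free self-dual field depends on a Lagrangian decomposition of the space of forms, and Chen and Ho \cite{CH} related this to splittings. In the approach of Sen and Hull \cite{Sen,Hull}, the unphysical sector couples to a fixed structure instead of the physical metric, and the action can be separated into the two sectors \cite{V24,BCH}. In our actions the fixed structure is the polarisation, and the main task is to decide when the unphysical sector is pure gauge.

Section \ref{s:actions} recalls the PST action and states the new actions and their properties. Section \ref{s:der} derives their field equations and symmetries. Section \ref{s:con} contains the constraint analysis and the classification. Section \ref{s:on} compares on-shell values and identifies the known actions, and Section \ref{s:ddr} treats double dimensional reduction. The Conclusion lists what remains open.

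\section{The M5-brane actions}\label{s:actions}

The brane is embedded by $Z^{\mathcal M}(x)$ in an 11d superspace that satisfies the supergravity constraints. The supervielbein is $(E^A,E^\alpha)$, the induced metric is $g_{\mu\nu}=E^A_\mu E^B_\nu\eta_{AB}$, with mostly plus signature, and
\be
H=dB+C_3,\qquad F_4=dC_3,\qquad F_7=dC_6+C_3\w dC_3 .
\ee
Normalisations are those of \cite{KV16}, but our exterior and interior derivatives act from the left. Pull-backs are implicit. Inequalities refer to the bodies of the fields, and functions are extended to the nilpotent parts by Taylor expansion.

The worldvolume is $\RR\times\RR^5$, with coordinates $x^\mu=(t,x^a)$, $a=1,\dots,5$, and the slices $t=\mathrm{const}$ are spacelike. The lapse, shift and spatial metric of $g$ are $N$, $N^a$ and $\gamma_{ab}$, and $\gamma=\det\gamma_{ab}$. We write $V=\spn(dx^1,\dots,dx^5)$, $dx^{ab}=dx^a\w dx^b$, and $d^6x=dt\w d^5x$.

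A 3-form splits into a magnetic and an electric part,
\be
H=m-dt\w e\equiv(m,e),\qquad m\in\Lambda^3V,\quad e\in\Lambda^2V .
\ee
We define $m^{ab}$ by $dx^{ab}\w m=m^{ab}d^5x$, and put $e\cdot m=\hf e_{ab}m^{ab}$, so that $e\w m=(e\cdot m)\,d^5x$. The wedge product is a symplectic form on the 20-dimensional space of 3-forms:
\be
H\w H'=\sy{H}{H'}\,d^6x,\qquad \sy{H}{H'}=e'\cdot m-e\cdot m' .
\ee

\subsection{Original M5-brane action}

When its auxiliary scalar is set equal to $t$, the PST action \cite{PST,BLNPST} takes the form (see also \cite{BST,KV16})
\be\label{S0}
S_0=\int d^6x\,\cL_0+S_{WZ},\qquad \cL_0=\hf\,e\cdot m-\cH(m,g),\qquad S_{WZ}=\hf\int(C_6+H\w C_3),
\ee
where
\be\label{Ham}
\cH=N\sqrt{\gamma+|m|^2+\gamma^{ab}p_ap_b}-N^ap_a,\qquad
|m|^2=\hf\gamma_{ac}\gamma_{bd}m^{ab}m^{cd},\qquad p_a=\tfrac14m^{bc}H_{abc}.
\ee
The $p_a$ are the five Pfaffians of $m^{ab}$. For example $p_5=m^{12}m^{34}+m^{13}m^{42}+m^{14}m^{23}$. The nonlinear self-duality condition says that $H$ lies in the 10-dimensional manifold
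\be
\Sigma_g=\{(m,e):\ e=\cH'(m)\},\qquad \delta_m\cH=\cH'\cdot\delta m .
\ee

We take two facts from the literature.
\begin{itemize}
\item The condition $H\in\Sigma_g$ is equivalent to the covariant self-duality equation of the superembedding approach \cite{HSW,BLNPST2}. In particular it does not depend on the choice of $t$.
\item For arbitrary $\kappa(x)$, the action $S_0$ is invariant under \cite{BLNPST,APPS}
\be\label{kappa}
i_\kappa E^A=0,\qquad i_\kappa E^\alpha=\hf(1+\bar\Gamma)^\alpha{}_\beta\,\kappa^\beta,\qquad \delta_\kappa B=-i_\kappa C_3 .
\ee
Here $i_\kappa$ is contraction with $\delta_\kappa Z$. The matrix $\bar\Gamma=\bar\Gamma(m)$ is an algebraic function of $E^A_\mu$ and $m$, with $\bar\Gamma^2=1$ and $\mathrm{tr}\,\bar\Gamma=0$. By the torsion constraint, $\delta_\kappa g_{\mu\nu}$ contains no derivative of $i_\kappa E^\alpha$.
\end{itemize}

\subsection{M5-brane action for a general polarisation}

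Let $P$ be a polarisation, constant in the coordinates $x^\mu$ and independent of all fields. Polarisations form the Lagrangian Grassmannian, of dimension 55. Put
\be
K=\{\alpha\in\Lambda^2V:\ dt\w\alpha\in P\},\qquad U=\{y\in\Lambda^3V:\ \alpha\cdot y=0\ \text{for all }\alpha\in K\}.
\ee
The magnetic parts of the elements of $P$ lie in $U$, and they fill $U$ because $\dim U=10-\dim K$. For $(y,f)\in P$ and $y'\in U$, the number $q(y,y')=-f\cdot y'$ depends only on $y$ and $y'$. It is symmetric because $P$ is isotropic. Thus polarisations correspond one-to-one to pairs $(K,q)$, where $K$ is any subspace of $\Lambda^2V$ and $q$ is any symmetric form on $U$:
\be\label{P}
P=\{(y,f):\ y\in U,\quad f\cdot y'=-q(y,y')\ \text{for all }y'\in U\}.
\ee

The action we propose contains an auxiliary field $y(x)\in U$:
\be\label{SP}
\boxed{\;S_P=\int d^6x\,\Big[\hf\,e\cdot m-\cH(m-y,g)-e\cdot y-\hf\,q(y,y)\Big]+S_{WZ}\;}
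\ee
The equation of $y$ is algebraic. We work on a branch of its solutions on which the Hessian in $y$ is nondegenerate, and call the resulting Lagrangian $\cL_P(H,g)$. We shall see that this equation is the decomposition
\be\label{dec}
H=G+Y,\qquad G=\big(m-y,\ \cH'(m-y)\big)\in\Sigma_g,\qquad Y\in P ,
\ee
and that
\be\label{LP}
\cL_P=-\sqrt{-g}\,\sqrt{1+\tfrac1{24}G_{\mu\nu\rho}G^{\mu\nu\rho}}+\hf\sy GH .
\ee
By \eqref{LP}, the linear transformations that preserve $P$ and the orientations are manifest symmetries.

\paragraph{Result 1.}
{\it For every polarisation, $S_P$ is invariant under the kappa transformations \eqref{kappa} with $\bar\Gamma=\bar\Gamma(m-y)$, under the modified diffeomorphisms
\be\label{diff}
\delta Z=\xi^\mu\partial_\mu Z,\qquad \delta B=i_\xi(dB-Y),
\ee
and under the shifts
\be\label{shift}
\delta Z=0,\qquad \delta B=\lambda,\qquad d\lambda\in P .
\ee
Its field equations are $dY=0$ together with the M5-brane equations for $Z$ and the field strength $G$.}

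\medskip
A closed $Y$ can be removed by a shift \eqref{shift}. As in \cite{KV15,KV16}, this is legitimate only if the shifts are gauge symmetries, which means that their Noether charges vanish on shell. We take $\lambda$ and $Y$ to be smooth and rapidly decreasing at spatial infinity, and call $P$ \emph{admissible} if all these charges vanish.

A second condition concerns the elimination of $y$. For a flat brane at rest, with $H=0$, $\gamma_{ab}=\delta_{ab}$ and $N^a=0$, the Hessian in $y$ is, up to sign, $N|y|^2+q(y,y)$. Rescaling $t$ gives $N$ any positive value. The Hessian stays nondegenerate under all these rescalings exactly when $q\ge0$, and in that case we call $P$ \emph{regular}. For regular $P$, the Lagrangian $\cL_P$ is analytic near each of these configurations.

\paragraph{Result 2.}
{\it Consider the following four types of subspace $K\subset\Lambda^2V$:
\begin{itemize}
\item[\rm I.] $\dim K\ge6$;
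\item[\rm II.] $K\supset\Lambda^2V_3$ for some 3-plane $V_3\subset V$;
\item[\rm III.] $\dim\big(K\cap(u\w V)\big)\ge3$ for some nonzero $u\in V$;
\item[\rm IV.] $\dim K=5$ and $\ell\w K=0$ for some nonzero decomposable 2-form $\ell$.
\end{itemize}
If $K$ is of one of these types, then $P$ is admissible for every $q$. Conversely, every regular admissible polarisation is of one of these types. For an arbitrary polarisation the 2-form sector has $3+\nu/2$ degrees of freedom, where $\nu$ is the rank defined in \eqref{nu}, and $P$ is admissible if and only if $\nu=0$.}

\medskip
The four families have 34, 34, 35 and 31 parameters, counted before identifying polarisations related by a change of coordinates. The following table shows where the known actions, and two new ones, lie.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|c|c}
formulation & $K$ & $q$ & type\\ \hline
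1+5, timelike & $\Lambda^2V$ & $0$ & I\\
1+5, spacelike & $dx^5\w V$ & $0$ & III\\
dual 1+5 & $\Lambda^2\spn(dx^1,\dots,dx^4)$ & $0$ & I\\
3+3, along $t,x^1,x^2$ & $\spn(dx^1,dx^2)\w V$ & $0$ & I\\
3+3, along $x^1,x^2,x^3$ & $\Lambda^2\spn(dx^1,dx^2,dx^3)$ & $0$ & II\\ \hline
2+4 & $dx^5\w V$ & \eqref{q24} & III\\
dual 2+4 & $\Lambda^2\spn(dx^1,dx^2,dx^3)$ & \eqref{qd24} & II
\end{tabular}
\end{center}

For $C_3=0$, the momentum conjugate to the spatial part of $B$ is $\pi=y-\hf m$. So $K$ labels those primary constraints $\pi+\hf m=0$ of $S_0$ that are kept, and $\cH$ is evaluated at $\hf m-\pi$. For $q=0$ this is the prescription of \cite{DR,KV16}. Result 2 therefore determines exactly which constant linear relaxations of those constraints are allowed. The 2+4 formulation is not reached by that prescription, since it needs $q\ne0$.

\subsection{The 2+4 and dual 2+4 formulations}

Let $i,j,k=1,\dots,4$ and $x^\pm=t\pm x^5$. For $K=dx^5\w V$ the auxiliary field has the six components $y^{ij}$, and we choose
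\be\label{q24}
q(y,y)=\sum_{i<j}(y^{ij})^2 .
\ee
By \eqref{P}, the polarisation consists of the forms
\be\label{P24}
dx^+\w\sigma_++dx^-\w\sigma_-+dx^+\w dx^-\w\alpha ,
\ee
where $\alpha$ is a 1-form and $\sigma_\pm$ are self-dual and anti-self-dual 2-forms of Euclidean $\RR^4$. It is invariant under $SO(1,1)\times SO(4)$.

\paragraph{Result 3.}
{\it Suppose that the coordinates satisfy
\be\label{cone}
N\sqrt{\gamma^{55}}+|N^5|\le1 .
\ee
Then for every value of $H$ the equation of $y^{ij}$ has exactly one solution, which is analytic in $H$ and $g$. The complete and admissible 2+4 action is
\be\label{S24}
S_{2+4}=\int d^6x\,\Big\{\hf\,e\cdot m-\min_{y^{ij}}\Big[\cH(m-y,g)+\hf e_{ij}y^{ij}+\tfrac14y^{ij}y^{ij}\Big]\Big\}+S_{WZ}.
\ee}

Condition \eqref{cone} says that timelike curves have $|dx^5/dt|<1$. It does not restrict the local geometry, since on any compact region it is achieved by rescaling $t$. It holds everywhere for a bosonic brane in flat space in static gauge, because a vector that is timelike for $\eta_{\mu\nu}+\partial_\mu X^I\partial_\nu X^I$ is timelike for $\eta_{\mu\nu}$.

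In the 2+4 action of \cite{CH,KV15}, time has to lie in the 2-plane. The other signature is covered by a different polarisation, invariant under $SO(1,3)\times SO(2)$. It is spanned by all 3-forms in $dt,dx^1,dx^2,dx^3$ and by the $\eta$-anti-self-dual 3-forms with exactly one leg along $dx^4,dx^5$. Equivalently,
\be\label{qd24}
y^{12}=y^{13}=y^{23}=0,\qquad q(y,y)=\sum_{a=1}^3\big[(y^{a4})^2+(y^{a5})^2\big].
\ee
We call the corresponding action \eqref{SP} the dual 2+4 action. It is regular and, by Results 1 and 2, complete and admissible. Its closest earlier relative is the free 2+2+2 action of \cite{Huang}.

\section{Derivation}\label{s:der}

\subsection{Self-dual field strengths}

Define $T^{\mu\nu}=-2\,\partial\cH/\partial g_{\mu\nu}$ at fixed $m$. Varying \eqref{S0} gives
\[
\delta\cL_0=\hf\sy H{\delta H}+(e-\cH')\cdot\delta m+\hf T^{\mu\nu}\delta g_{\mu\nu}.
\]
At a point $G\in\Sigma_g$, and for arbitrary variations, we therefore have
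\be\label{dL0}
\delta\cL_0=\hf\sy G{\delta G}+\hf T^{\mu\nu}(G)\,\delta g_{\mu\nu}.
\ee

The PST Lagrangian is a density built from $H$, $g$ and the direction of $dt$. Linear transformations that preserve this direction bring $g$ to $\eta$ and $m$ to $m_1dx^{345}+m_2dx^{125}$. Then $\cH=c_1c_2$, with $c_r=\sqrt{1+m_r^2}$, and on $\Sigma_\eta$
\be\label{diag}
e=e_1dx^{12}+e_2dx^{34},\qquad e_1=m_1c_2/c_1,\qquad e_2=m_2c_1/c_2 .
\ee
It follows that
\[
\cL_0=-\frac12\Big(\frac{c_1}{c_2}+\frac{c_2}{c_1}\Big),\qquad
\tfrac16G_{\mu\nu\rho}G^{\mu\nu\rho}=m_1^2+m_2^2-e_1^2-e_2^2=\Big(\frac{c_1}{c_2}-\frac{c_2}{c_1}\Big)^2 .
\]
Hence, in any frame,
\be\label{W}
\cL_0(G,g)=-\sqrt{-g}\,\sqrt{1+\tfrac1{24}G_{\mu\nu\rho}G^{\mu\nu\rho}}\qquad(G\in\Sigma_g).
\ee
This square root is familiar from \cite{CNS}.

We also need the following property. If $\delta G$ and $\delta g$ are induced by $A\in\mathfrak{gl}(6)$, then \eqref{dL0} equals $(\mathrm{tr}A)\,\cL_0$. This is manifest when $A$ preserves the direction of $dt$, so it suffices to check boosts in the frame \eqref{diag}. A boost with parameter $\epsilon\in V$ has $\delta g=0$, $\delta m=-\epsilon\w e$ and $\delta e=-i_\epsilon m$. It gives
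\[
\sy G{\delta G}=2\epsilon_5\,(e_1e_2-m_1m_2)=0,
\]
as required. The Lie derivative $L_\xi$ is the sum of $\xi^\mu\partial_\mu$ and the action of $A=\partial\xi$. So every field $G(x)\in\Sigma_{g(x)}$, closed or not, satisfies
\be\label{cov}
\hf\sy G{L_\xi G}+\hf T^{\mu\nu}(G)\,L_\xi g_{\mu\nu}=\partial_\mu(\xi^\mu\cL_0).
\ee

\subsection{The Lagrangian and its variation}

The equation of $y$ in \eqref{SP} is
\be\label{yeq}
\big(e-\cH'(m-y)\big)\cdot y'=-q(y,y')\qquad\text{for all }y'\in U .
\ee
By \eqref{P}, it says that $Y=H-G$ lies in $P$, which is \eqref{dec}. Moreover,
\[
\cL_0(G,g)+\hf\sy GH=\hf\,e\cdot m-\cH(m-y)-\hf\,e\cdot y-\hf\,\cH'(m-y)\cdot y .
\]
By \eqref{yeq} with $y'=y$, the right-hand side is the integrand of \eqref{SP}. Thus
\be\label{LP2}
\cL_P=\cL_0(G,g)+\hf\sy GH ,
\ee
and \eqref{W} gives \eqref{LP}.

Now vary \eqref{LP2} using \eqref{dL0}. The terms with $\delta G$ combine into $\hf\sy{\delta G}Y$. Substituting $\delta G=\delta H-\delta Y$ gives
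\be\label{dLP}
\delta\cL_P=\sy{G-\hf H}{\delta H}+\hf T^{\mu\nu}(G)\,\delta g_{\mu\nu}+\hf\sy Y{\delta Y}.
\ee
The last term vanishes, since $Y$ and $\delta Y$ both lie in the fixed isotropic space $P$.

Write a general variation as $\delta Z$ together with $\delta B=\beta-i_\delta C_3$, where $i_\delta$ is contraction with $\delta Z$. Then $\delta H=d\beta+i_\delta F_4$. Let $\simeq$ denote equality up to exact forms. Since $d\beta\w C_3\simeq-H\w d\beta$ and $H\w d\,i_\delta C_3\simeq F_4\w i_\delta C_3$, we have
\[
\delta(C_6+H\w C_3)\simeq i_\delta F_7+H\w(i_\delta F_4-d\beta).
\]
Adding half of this to \eqref{dLP} gives
\be\label{master}
\delta S_P=\int\Big[\hf T^{\mu\nu}(G)\,\delta g_{\mu\nu}\,d^6x+G\w i_\delta F_4+\hf\,i_\delta F_7-Y\w d\beta\Big].
\ee
The polarisation enters the first three terms only through the value of $G$.

\subsection{Field equations and symmetries}

Result 1 now follows from \eqref{master}. Note that $S_0$ is the case $U=0$, for which $G=(m,\cH'(m))$.

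\paragraph{Field equations and shifts.}
Varying $\beta$ gives $dY=0$. Then $Y=d\lambda$, and $G\in\Sigma_g$ is the field strength of $B-\lambda$. The equation obtained from $\delta Z$ is that of $S_0$ for the configuration $(Z,B-\lambda)$. These are the M5-brane equations. Conversely, adding a closed $P$-valued form to the field strength of an M5-brane solution gives a solution of \eqref{SP}. Under \eqref{shift} the integrand of \eqref{master} is $-Y\w d\lambda$, which vanishes because $P$ is isotropic.

\paragraph{Kappa symmetry.}
For \eqref{kappa} we have $\beta=0$. Evaluate $\bar\Gamma$ on the magnetic part of $G$. The integrand of \eqref{master} is then linear in $\kappa(x)$, contains no derivative of $\kappa$, and depends on $B$ only through the value $G(x)$. The action $S_0$ is invariant for all $\kappa$ of compact support, so for $U=0$ this integrand vanishes pointwise. At fixed $Z$ and $x$, the magnetic field takes every value as $B$ varies. The integrand therefore vanishes for every $G\in\Sigma_g$, and hence for every $P$.

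\paragraph{Diffeomorphisms.}
For \eqref{diff} we have $\beta=i_\xi G$ and $\delta g=L_\xi g$. All 7-forms vanish on the worldvolume. Hence $i_\delta F_7=0$, and $G\w i_\xi F=F\w i_\xi G$ for every 4-form $F$. Also $J\w d\,i_\xi G\simeq dJ\w i_\xi G$ for every 3-form $J$. These identities give $\hf G\w L_\xi G\simeq dG\w i_\xi G$. With \eqref{cov}, the variation \eqref{master} becomes
\be
\delta S_P=\int(-dG+F_4-dY)\w i_\xi G=0 ,
\ee
because $dH=F_4$.

\paragraph{Manifestly covariant form.}
Introduce six scalars $a^\mu(x)$ with invertible Jacobian, and replace $dx^\mu$ by $da^\mu$ in $P$. Then \eqref{LP} is a scalar density under ordinary diffeomorphisms. In the coordinates $x^\mu=a^\mu$ it is the Lagrangian studied above, so \eqref{diff} with $\delta a^\mu=0$ is also a symmetry. The difference of the two transformations is
\be
\delta a^\mu=\xi^\nu\partial_\nu a^\mu,\qquad\delta B=i_\xi Y,\qquad\delta Z=0 .
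\ee
This is a symmetry of PST type, and it makes the six scalars pure gauge.

\subsection{Free theory}

Put $g=\eta$ and $\tilde H^{\mu\nu\rho}=\frac16\epsilon^{\mu\nu\rho\alpha\beta\gamma}H_{\alpha\beta\gamma}$, with $\epsilon^{012345}=1$, so that $H=\tilde H$ means $e_{ab}=m^{ab}$. To quadratic order $\cH=1+\hf|m|^2$. In the examples of the table, each pair $(e,m)=(e_{ab},m^{ab})$ contributes separately to \eqref{SP}. Its contribution is $\hf(em-m^2)$ if $y^{ab}$ is absent, $\hf(e^2-em)$ if $y^{ab}$ is present but does not occur in $q$, and $\frac14(e^2-m^2)$ if $q$ contains $(y^{ab})^2$. Dropping the constant, we find
\begin{align}
\cL_{2+4}&=-\tfrac18H_{rij}H^{rij}-\tfrac1{12}H_{ijk}(H-\tilde H)^{ijk}, && r=0,5,\label{free24}\\
\cL_{\text{dual }2+4}&=-\tfrac18H_{\alpha\beta s}H^{\alpha\beta s}-\hf H_{\alpha45}(H-\tilde H)^{\alpha45}, && \alpha,\beta=0,\dots,3,\quad s=4,5 .
\end{align}
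The first is the Chen--Ho Lagrangian. It equals one half of the integrand of eq.~(2.5) of \cite{KV15}.

Polarisations account for essentially all free Lagrangians. Let $\cL$ be a quadratic form in $H=dB$ with constant coefficients, and suppose that every closed self-dual $H$ solves its field equation. We claim that either $\cL$ depends only on $H-\tilde H$, or it is a multiple of the quadratic part of some $\cL_P$.

Write $\delta\cL=\sy{\Phi H}{\delta H}$, where $\sy{\Phi H}{H'}=-\sy H{\Phi H'}$. The field equation is $d(\Phi H)=0$. Let $\varphi$ be a nonzero complex decomposable self-dual 3-form. For $k$ in its 3-plane, the wave $\varphi\,e^{ikx}$ is closed and self-dual, so $k\w\Phi\varphi=0$. As this holds for three independent $k$, the form $\Phi\varphi$ is proportional to $\varphi$. These $\varphi$ form a connected set and span the self-dual forms. Therefore $\Phi$ acts on self-dual forms as a constant $c$.

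If $c=0$, then $\cL$ depends only on $H-\tilde H$. Otherwise rescale $\cL$ so that $c=\hf$. For self-dual $G$ we then have $\sy{(\Phi+\hf)H}G=0$. The self-dual forms are a Lagrangian subspace, so $\Phi+\hf$ is a projector onto them. Its kernel $P$ is 10-dimensional, and it is isotropic because $\Phi=-\hf$ on it. Hence $\Phi H=G-\hf H$, with $G$ the projection of $H$ along $P$. This is the linearisation of \eqref{dLP}, which proves the claim.

\subsection{The 2+4 action at finite field strength}

To prove Result 3, let $\mathcal F(y)$ be the expression in square brackets in \eqref{S24}. By the Cauchy--Schwarz inequality,
\be
\cH(m,g)=\max_{|w|<1}\Big[N\sqrt{1-|w|^2}\,\sqrt{\gamma+|m|^2}+v^ap_a\Big],\qquad v^a=Nw^a-N^a ,
\ee
where $|w|^2=\gamma_{ab}w^aw^b$. The maximum is attained because $\gamma>0$. Correspondingly $\mathcal F=\max_w\mathcal F_w$, and \eqref{cone} gives $|v^5|<1$ for each $w$.

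Consider $\mathcal F_w$ as a function of $y^{ij}$. The square root $\sqrt{\gamma+|m-y|^2}$ is convex. The Pfaffians $p_i(m-y)$ are affine in $y$, since each of their monomials contains a factor $m^{j5}$. The quadratic part of $p_5(m-y)$ is $p_5(y)$, and $|p_5(y)|\le\hf q(y,y)$. Hence
\be
\mathrm{Hess}\,\mathcal F_w\ \ge\ (1-|v^5|)\,q\ >\ 0 .
\ee
At each point, the smooth function $\mathcal F$ touches one of the $\mathcal F_w$ from above. So $\mathrm{Hess}\,\mathcal F>0$ everywhere. Also $\mathcal F\ge\mathcal F_{w=0}$, which tends to $+\infty$ as $|y|\to\infty$. Therefore $\mathcal F$ has exactly one critical point, a nondegenerate minimum. It is analytic in $H$ and $g$ by the implicit function theorem. Completeness and admissibility are cases of Results 1 and 2.

\subsection{Failure of minimal coupling}

The coupling to gravity tried in \cite{KV15} uses \eqref{free24} in a $g$-orthonormal frame adapted to $\spn(dx^+,dx^-)$. It amounts to a metric dependent polarisation $P(g)$. In \eqref{P24}, the $dx^\pm$ are replaced by the two $g$-null covectors in their span, and the duality of $\sigma_\pm$ refers to $g_{ij}$. The last term of \eqref{dLP} then survives. We show that no local transformation of $B$ can compensate for it.

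Take $g=\eta$, $\sigma=dx^{12}+dx^{34}$, $\alpha=x^1dx^2+x^3dx^4$, and
\be
H=x^-dx^+\w\sigma+dx^+\w dx^-\w\alpha .
\ee
This form is closed and lies in $P(\eta)$. So it solves the free field equation, with $G=0$ and $Y=H$. Vary the metric by $L_\xi\eta$, where $\xi=\xi^+\partial_+$ has compact support. To first order, the only change in $P(g)$ is $dx^+\to dx^++\partial_-\xi^+\,dx^-$. The stress tensor of the free theory vanishes at $G=0$, so
\be
\delta S=\hf\int Y\w\delta Y=\hf\int(x^-)^2\,\partial_-\xi^+\;dx^+\w dx^-\w\sigma\w\sigma ,
\ee
which is not zero for general $\xi^+$. A variation $\delta B$ that is local in $\xi$ has compact support, and so contributes nothing on a solution. Hence the minimally coupled action has no local modified diffeomorphism symmetry with $\delta g=L_\xi g$. The action \eqref{S24} avoids this obstruction, and needs none of the geometric conditions of \cite{Gus}, because its polarisation is held fixed.

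\section{Constraint analysis}\label{s:con}

This section proves Result 2.

\subsection{Counting the degrees of freedom}

Keep $y$ as an independent field in \eqref{SP}, and let $d_5$ be the spatial exterior derivative. The components $B_{0a}$ enter $S_0$ through a total derivative. In $S_P$ they therefore appear only in $-e\cdot y$, as Lagrange multipliers for $d_5y=0$. Solve this constraint by $y=d_5\lambda$, with $\lambda$ spatial, and put $B=\hat B+\lambda$. Then $m=\hat m+y$ and $e=\hat e-\dot\lambda$, so that
\[
\hf\,e\cdot m-e\cdot y=\hf\,\hat e\cdot\hat m+\hf\,\dot\lambda\cdot y+\hf\sy{\hat H}{d\lambda}.
\]
The last term combines with $\hf\,d\lambda\w C_3$ from $S_{WZ}$ into the exact form $\hf\,d\hat B\w d\lambda$. Hence
\be\label{sep}
S_P=S_0[Z,\hat B]+\hf\int d^6x\,\big[\dot\lambda\cdot y-q(y,y)\big],\qquad y=d_5\lambda\in U .
\ee
This separation is exact, like its counterpart for Sen's action \cite{V24}. The 2-form $\hat B$ has three degrees of freedom \cite{HT}. The second term is a free system with constant coefficients, independent of the embedding and of the background, so we can analyse it mode by mode.

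For a spatial momentum $0\ne k\in V$, the 6-dimensional space $M_k=k\w\Lambda^2V$ carries the symmetric form
\be
\omega_k(k\w\alpha,\,y')=\alpha\cdot y' .
\ee
This is the wedge product on $\Lambda^2(V/k)$, so it is nondegenerate, with signature $(3,3)$. We call a subspace \emph{null} if $\omega_k$ vanishes identically on it. The Fourier modes of $y$ lie in the complexification of
\be\label{Uk}
U_k=U\cap M_k=(k\w K)^\perp,\qquad \dim U_k\ge6-\dim K ,
\ee
where $\perp$ refers to $\omega_k$.

For $Y=(y,f)\in P$, the equation $dY=0$ reads $k\w y=0$ and $\dot y=-ik\w f$. By \eqref{P} it implies
\be\label{mode}
\omega_k(\dot y,y')=i\,q(y,y')\qquad\text{for all }y'\in U_k ,
\ee
which is also the field equation of the second term of \eqref{sep}. Conversely, let $y(t)\in U_k$ solve \eqref{mode}, and choose any $f$ with $(y,f)\in P$. Then $\dot y+ik\w f$ lies in $U_k^\perp=k\w K$. So $Y$ becomes closed after an element of $K$ is added to $f$.

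The Dirac algorithm for \eqref{mode} is the decreasing chain
\be\label{chain}
D_k^{(0)}=U_k,\qquad D_k^{(j+1)}=\big\{y\in U_k:\ q(y,\cdot)=\omega_k(z,\cdot)\ \text{on }U_k\ \text{for some }z\in D_k^{(j)}\big\}.
\ee
It reaches its limit $D_k$ in at most six steps. A solution that stays in $D_k^{(j)}$ has $\dot y\in D_k^{(j)}$, and so it lies in $D_k^{(j+1)}$. Hence all solutions lie in $D_k$. Conversely, there is a linear map $A_k:D_k\to D_k$ with $\omega_k(A_ky,\cdot)=q(y,\cdot)$ on $U_k$, and $e^{itA_k}y_0$ is a solution for every $y_0\in D_k$.

All the ranks involved are constant outside a proper algebraic subset of momenta, and there the choices can be made locally smooth in $k$. We call such $k$ generic, and define
\be\label{nu}
\nu=\mathrm{rank}\,\big(\omega_k|_{D_k}\big)\qquad\text{for generic }k .
\ee
The symplectic form of the second term of \eqref{sep} is given by $\omega_k$. Its reduced phase space thus has $\nu$ dimensions per point, and the 2-form sector has $3+\nu/2$ degrees of freedom. As a check, $K=0$ and $q=|y|^2$ give the non-chiral free Lagrangian, and $\nu=6$.

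To find the Noether charge of \eqref{shift}, put $\beta=h(t)\lambda$ in \eqref{master}. This gives $\delta S_P=\int dt\,\dot h\,Q_\lambda$, with
\be
Q_\lambda=\int_{\RR^5}\lambda\w Y=i\int\frac{d^5k}{(2\pi)^5}\;\omega_k\big(\overline{y'(k)},\,y(k)\big).
\ee
The second equality holds on shell, with $y'$ the magnetic part of $d\lambda$. Both $y$ and $y'$ solve \eqref{mode}. So all charges vanish if $\nu=0$.

If $\nu>0$, choose on a small ball of generic momenta smooth real $y_0,y_0'\in D_k$ with $\omega_k(y_0',y_0)=1$, and a real bump function $\phi(k)$. Take the solutions with initial values $\phi y_0$ and $i\phi y_0'$, extended to $-k$ by complex conjugation. They define rapidly decreasing $Y$ and $\lambda$, and $Q_\lambda$ is a nonzero multiple of $\int\phi^2$. Hence $P$ is admissible if and only if $\nu=0$.

\subsection{Regular polarisations}\label{s:reg}

If $U_k$ is null for generic $k$, then $\nu=0$ for every $q$. For $q\ge0$ the converse holds: if $D_k$ is null, so is $U_k$.

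Let $U_k^0$ be the kernel of $q|_{U_k}$. It is contained in every $D_k^{(j)}$. For $y\in D_k$ we have $q(y,y)=\omega_k(z,y)$ with $z\in D_k$, and this vanishes. Since $q\ge0$, it follows that $D_k=U_k^0$.

For $z\in U_k^0$, the functional $\omega_k(z,\cdot)$ vanishes on $U_k^0$. It therefore equals $q(y,\cdot)$ for some $y\in U_k$. By \eqref{chain}, $y\in D_k=U_k^0$, and so $\omega_k(z,\cdot)=0$ on all of $U_k$.

Both forms thus descend to $U_k/U_k^0$, where $q$ is positive definite. There $D_k^{(j)}/U_k^0$ is the image of $(q^{-1}\omega_k)^j$. The operator $q^{-1}\omega_k$ is therefore nilpotent. It is also self-adjoint with respect to $q$, so it is zero.

It remains to show that \emph{$U_k$ is null for generic $k$ if and only if $K$ is of one of the types I--IV}.

\subsection{The four types are admissible}\label{s:suff}

In types II and III, $K$ contains a 3-dimensional subspace $K'$ with $K'\w K'=0$. For generic $k$, the space $k\w K'$ is 3-dimensional and null, so it equals its orthogonal complement in $M_k$. By \eqref{Uk} it contains $U_k$, which is therefore null.

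For types I and IV, suppose that $U_k$ is not null for generic $k$. If $y=k\w\alpha$ has $\omega_k(y,y)\ne0$, then $\alpha$ is nondegenerate on $V/k$, and $k'\w y=0$ forces $k'\in\RR k$. So $y$ determines the line of $k$. The pairs $(\RR k,y)$ with $y\in U_k$ and $\omega_k(y,y)\neq0$ form a manifold of dimension $4+\dim U_k$, which thus injects into $U$. Hence
\be
\dim K\le6-\dim U_k\le5 .
\ee
This excludes type I. In type IV, $k\w\ell$ is a nonzero null vector of $U_k$. A non-null $U_k$ then has dimension at least 2, so $\dim K\le4$, which is again a contradiction.

\subsection{There are no other types}

Write $[\varphi]$ for the subspace of $V$ defined by a nonzero decomposable form $\varphi$. We argue with incident planes, as is common in the study of Lagrangian subspaces of $\Lambda^3\mathbb C^6$ \cite{OG}, but we need only the following classical fact.

\medskip\noindent
$(*)$ {\it If the members of a family of $n$-planes meet pairwise in dimension at least $n-1$, then they all contain one $(n-1)$-plane or all lie in one $(n+1)$-plane.}

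\medskip\noindent
Indeed, let $L$ be the intersection and $L'$ the sum of two distinct members. A member that does not contain $L$ meets these two in different hyperplanes, and so lies in $L'$. If some member does not lie in $L'$, it therefore meets $L'$ exactly in $L$. Then every member inside $L'$ must contain $L$ as well.

In particular, let $K'$ be a linear space of 2-forms with $K'\w K'=0$. Its elements are decomposable and their planes meet pairwise. By $(*)$, $K'$ lies in some $u\w V$ or in some $\Lambda^2V_3$.

Now assume that $U_k$ is null for generic $k$ and that $\dim K\le5$. By \eqref{Uk}, $U_k\neq0$ and $U_k\subset U_k^\perp=k\w K$. Hence
\be
U_k=k\w R_k,\qquad R_k=\{\alpha\in K:\ k\w\alpha\w K=0\}.
\ee
We restrict $k$ to the Zariski open set where $\dim U_k$ and $\dim R_k$ are minimal. There the $R_k$ form a rationally parametrised vector bundle. So a polynomial in the points of this bundle either vanishes identically or is nonzero on a dense set.

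Let $\alpha(k)$ be a local section. Differentiating $k\w\alpha\w\alpha=0$ gives
\[
\delta k\w\alpha\w\alpha+2\,k\w\alpha\w\delta\alpha=0 .
\]
The second term vanishes because $\delta\alpha\in K$. Since $\delta k$ is arbitrary, $\alpha\w\alpha=0$. Thus every element of $R_k$ is decomposable. Let $K'\subset K$ be the span of all the $R_k$.

We note one sufficient condition for type IV. Suppose that $U_k=\RR\,k\w\ell$ for generic $k$, with a fixed decomposable $\ell$. Then \eqref{Uk} gives $\dim K=5$, and $k\w\ell\w K=0$ for generic $k$ gives $\ell\w K=0$.

\paragraph{Case 1: $K'\w K'\ne0$.}
For a dense set of pairs $\alpha\in R_k$ and $\alpha'\in R_{k'}$, we have $\alpha\w\alpha'\ne0$. By the definition of $R_k$, both $k$ and $k'$ lie in the 4-plane $[\alpha\w\alpha']$. So the 3-planes $[k\w\alpha]$ and $[k'\w\alpha']$ lie in this 4-plane and meet in dimension at least 2. By continuity, the 3-planes of any two nonzero elements of the spaces $U_k$ meet in this way. They do not all lie in one 4-plane, since they contain every generic $k$. By $(*)$ they contain a common 2-plane $[\ell]$. Hence $U_k=\RR\,k\w\ell$ for generic $k$, and $K$ is of type IV.

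\paragraph{Case 2: $K'\w K'=0$ and $\dim K'\neq2$.}
If $\dim K'\ge3$, then $K$ is of type II or III. If $K'=\RR\ell$, then $U_k=\RR\,k\w\ell$ and $K$ is of type IV.

\paragraph{Case 3: $K'\w K'=0$ and $\dim K'=2$.}
Here $K'=\spn(u\w u_1,\,u\w u_2)$, with $u,u_1,u_2$ independent. Assume that $K$ is not of type III. Then $K\cap(u\w V)=K'$, and the image $\bar K$ of $K$ in $\Lambda^2(V/u)$ has dimension $\dim K-2$.

Suppose first that $\dim R_k=2$. Then $R_k=K'$ for generic $k$, so $K'\w K=0$. This gives $u_1\w\bar K=u_2\w\bar K=0$, and so $\bar K\subset\RR\,u_1\w u_2$ and $\dim K\le3$. By \eqref{Uk}, $\dim U_k\ge3$, which contradicts $U_k=k\w R_k$.

Hence $\dim R_k=\dim U_k=1$, and $\dim K=5$. The space $\bar K$ and its orthogonal complement $\bar K^\perp$ under the wedge product of $\Lambda^2(V/u)$ are both 3-dimensional. The space $U_k$ is spanned by a form $k\w u\w u'$, so $\bar K^\perp$ contains the nonzero form $k\w u'$. The planes of the decomposable elements of $\bar K^\perp$ therefore cover an open subset of the 4-dimensional space $V/u$.

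A one-parameter family of planes cannot do this. So the quadratic equation $\beta\w\beta=0$ holds identically on $\bar K^\perp$. The planes do not lie in one 3-plane, so $(*)$ gives $\bar K^\perp=s\w(V/u)$ for some $s\neq0$. Then $s\w\bar K=0$, which means that $u\w s\w K=0$. Thus $K$ is of type IV. This completes the proof of Result 2.

\subsection{Size of the families}

In the four types, the subspaces $K$ of smallest dimension have $\dim K=6,3,3,5$. They depend on $24$, $6$, $4+3$ and $6+10$ parameters. The forms $q$ add $10$, $28$, $28$ and $15$. This gives the totals $34$, $34$, $35$ and $31$. The regular members include the open set $q>0$.

No type can be dropped. A 3-dimensional $K$ of type II or III is of no other type. A generic 6-dimensional $K$ is only of type I, because those of type II or III depend on at most $7+12<24$ parameters. For type IV, let $U$ consist of the $y$ whose only independent nonzero components are
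\be
y^{23}=z_1,\quad y^{31}=z_2,\quad y^{12}=z_3,\quad y^{45}=z_4,\quad y^{14}=y^{25}=z_5 .
\ee
Then $\dim K=5$, and $\ell\w K=0$ exactly for $\ell\in\RR\,dx^{45}$. Up to signs, the Pfaffians $p_a(y)$ are $z_1z_4$, $z_2z_4$, $z_3z_4-z_5^2$, $z_2z_5$ and $z_1z_5$, which are linearly independent. In types II and III there are coordinates in which $y^{12}=y^{13}=y^{23}=0$ or $y^{15}=y^{25}=y^{35}=0$, and then $p_4$ vanishes on $U$. So this example is only of type IV.

\section{Comparison of on-shell actions}\label{s:on}

On a solution, write $Y=d\lambda$ and $G=d\hat B+C_3$. The terms of \eqref{LP} and $S_{WZ}$ that contain $Y$ add up to the exact form $\hf\,d\hat B\w d\lambda$. Up to this boundary term, every polarisation gives
\be
S^{\text{on-shell}}=-\int d^6x\,\sqrt{-g}\,\sqrt{1+\tfrac1{24}G_{\mu\nu\rho}G^{\mu\nu\rho}}+\hf\int(C_6+G\w C_3).
\ee
The agreement of on-shell values was checked case by case in \cite{KSV,KV16}, and was used as an assumption in \cite{KV15}.

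It also identifies the known actions off shell. By \eqref{LP2}, on the branch connected to $H=0$, $\cL_P$ is the only Lagrangian that equals $\cL_0$ on $\Sigma_g$ and satisfies
\be\label{char}
\cL(H+Y')=\cL(H)+\hf\sy H{Y'}\qquad\text{for all }Y'\in P .
\ee
The dual 1+5 Lagrangian of \cite{KV16} is
\be
-\sqrt{-g}\,\sqrt{\det\Big(\delta_\mu^\nu+\frac{H_{5\mu}{}^\nu}{\sqrt{g_{55}}}\Big)}+\frac{g_{5\rho}}{4g_{55}}\,\tilde H^{\rho\mu\nu}H_{5\mu\nu}.
\ee
The polarisation assigned to it in the table consists of the forms with $Y'_{5\mu\nu}=0$. Under $H\to H+Y'$ the first term is unchanged, and the second changes by $\frac14\tilde Y'^{5\mu\nu}H_{5\mu\nu}=\hf\sy H{Y'}$. This Lagrangian agrees with the PST Lagrangian on $\Sigma_g$ by Section 5 of \cite{KV16}. Hence it equals $\cL_P$.

The same reasoning applies to the spacelike 1+5 action, where $P$ consists of the multiples of $dx^5$. It also applies to the 3+3 action \cite{KSV}, where $P$ consists of the forms with at least two legs along the three chosen directions. Each of these Lagrangians is a function of $H$ modulo $P$, plus a bilinear term that produces the shift in \eqref{char}.

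The flat nonlinear 2+4 Lagrangian of \cite{KV15} has this structure too, for the polarisation \eqref{P24}. The self-duality equation fixes the gradient of its nonlinear term. For weak fields it therefore coincides with \eqref{S24} at $g=\eta$, up to normalisation and an additive constant. Result 3 continues it to all field strengths.

\section{Double dimensional reduction}\label{s:ddr}

Wrap one spatial direction of the brane on the M-theory circle and keep only the zero modes. The equations for $(Z,G)$ do not depend on $P$. They therefore reduce to the D4-brane equations, which were obtained in \cite{KV16} from the dual 1+5 action. The separation \eqref{sep} still holds, but $k$ is now confined to a hyperplane in $V$, and the criterion of Section \ref{s:con} has to be applied there.

The first argument of Section \ref{s:suff} shows that $U_k$ is null for the 2+4 action unless $k\in\RR\,dx^5$. For the dual 2+4 action it is null unless $k\in\spn(dx^1,dx^2,dx^3)$. Neither exceptional set contains a hyperplane. So the reduction of either action along any spatial direction describes the D4-brane with no extra modes. For example, reducing \eqref{S24} along $x^4$ gives a D4-brane action with manifest $SO(1,1)\times SO(3)$ symmetry.

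The situation changes if only the exceptional momenta are kept. This happens when the 2+4 action is reduced on the 4-torus of the $x^i$, or the dual 2+4 action on the 2-torus of $x^4,x^5$. Then $U_k$ is not null, and by Section \ref{s:reg} extra free modes appear, decoupled from the brane. They are already present in the Chen--Ho action: on the 4-torus, \eqref{free24} gives six non-chiral scalars instead of three. The condition at spatial infinity in Result 2 is therefore needed.

\section{Conclusion}

Every constant polarisation defines an M5-brane action \eqref{SP} with diffeomorphism invariance and kappa symmetry in a general 11d supergravity background. The action is the PST action plus a decoupled free system, whose number of degrees of freedom is $\nu/2$. For regular polarisations this system is pure gauge exactly in the four families of Result 2. These families contain the three previously known complete actions of this kind, the 2+4 action \eqref{S24}, and the dual 2+4 action. The 2+4 action exists for all field strengths, and the earlier difficulty with it came from letting the polarisation depend on the metric.

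Several questions remain. For $q$ that is not positive semidefinite we have the exact criterion $\nu=0$, but no explicit list of its solutions. For a general regular polarisation, including the dual 2+4 one, we have shown that $y$ can be eliminated only near the vacuum. Our counting is classical and assumes decay on $\RR^5$. On compact slices the exceptional modes of Section \ref{s:ddr} need a separate treatment, as they do for the spacelike 1+5 action \cite{Bandos}. Finally, the derivation of \eqref{dLP} and of the diffeomorphism symmetry used only \eqref{dL0} and \eqref{cov}. It should therefore carry over to chiral 4-forms in ten dimensions, where the classification of admissible polarisations is open.

\begin{thebibliography}{99}

\bibitem{PST} P.~Pasti, D.~Sorokin and M.~Tonin, ``Covariant action for a D=11 five-brane with the chiral field,'' hep-th/9701037.

\bibitem{BLNPST} I.~Bandos, K.~Lechner, A.~Nurmagambetov, P.~Pasti, D.~Sorokin and M.~Tonin, ``Covariant action for the super-five-brane of M-theory,'' hep-th/9701149.

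\bibitem{APPS} M.~Aganagic, J.~Park, C.~Popescu and J.~H.~Schwarz, ``World-volume action of the M theory five-brane,'' hep-th/9701166.

\bibitem{HT} M.~Henneaux and C.~Teitelboim, ``Dynamics of chiral (self-dual) $p$-forms,'' Phys.\ Lett.\ B {\bf 206} (1988) 650.

\bibitem{PS} M.~Perry and J.~H.~Schwarz, ``Interacting chiral gauge fields in six dimensions and Born--Infeld theory,'' hep-th/9611065.

\bibitem{KSV} S.-L.~Ko, D.~Sorokin and P.~Vanichchapongjaroen, ``The M5-brane action revisited,'' JHEP {\bf 11} (2013) 072, arXiv:1308.2231.

\bibitem{KV16} S.-L.~Ko and P.~Vanichchapongjaroen, ``The dual formulation of M5-brane action,'' JHEP {\bf 06} (2016) 022, arXiv:1605.04705.

\bibitem{KV17} S.-L.~Ko and P.~Vanichchapongjaroen, ``A covariantisation of M5-brane action in dual formulation,'' JHEP {\bf 01} (2018) 072, arXiv:1712.06408.

\bibitem{DR} A.~De Castro and A.~Restuccia, ``Master canonical action and BRST charge of the M theory bosonic five brane,'' hep-th/0103123; ``Super five brane Hamiltonian and the chiral degrees of freedom,'' hep-th/0204052.

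\bibitem{V20} P.~Vanichchapongjaroen, ``Covariant M5-brane action with self-dual 3-form,'' arXiv:2011.14384.

\bibitem{Sen} A.~Sen, ``Self-dual forms: action, Hamiltonian and compactification,'' arXiv:1903.12196.

\bibitem{CH} W.-M.~Chen and P.-M.~Ho, ``Lagrangian formulations of self-dual gauge theories in diverse dimensions,'' Nucl.\ Phys.\ B {\bf 837} (2010) 1, arXiv:1001.3608.

\bibitem{Huang} W.-H.~Huang, ``Lagrangian of self-dual gauge fields in various formulations,'' Nucl.\ Phys.\ B {\bf 861} (2012) 403, arXiv:1111.5118.

\bibitem{KV15} S.-L.~Ko and P.~Vanichchapongjaroen, ``Towards 2+4 formulation of M5-brane,'' JHEP {\bf 12} (2015) 170, arXiv:1511.05395.

\bibitem{Gus} A.~Gustavsson, ``In light of the Henneaux--Teitelboim action,'' arXiv:2611.07180.

\bibitem{BM} D.~Belov and G.~W.~Moore, ``Holographic action for the self-dual field,'' hep-th/0605038.

\bibitem{Hull} C.~M.~Hull, ``Covariant action for self-dual $p$-form gauge fields in general spacetimes,'' JHEP {\bf 04} (2024) 011, arXiv:2307.04748.

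\bibitem{V24} P.~Vanichchapongjaroen, ``A Lagrangian relationship between the PST and the Sen formulations of chiral forms,'' arXiv:2410.10206.

\bibitem{BCH} K.~Bering, S.~Chakrabarti and O.~Hul\'ik, ``Chern--Simons origin of Sen's action and its non-Abelian generalisation,'' arXiv:2612.29136.

\bibitem{BST} E.~Bergshoeff, D.~Sorokin and P.~K.~Townsend, ``The M5-brane Hamiltonian,'' hep-th/9805065.

\bibitem{HSW} P.~S.~Howe, E.~Sezgin and P.~C.~West, ``The six-dimensional self-dual tensor,'' hep-th/9702111.

\bibitem{BLNPST2} I.~Bandos, K.~Lechner, A.~Nurmagambetov, P.~Pasti, D.~Sorokin and M.~Tonin, ``On the equivalence of different formulations of the M theory five-brane,'' hep-th/9703127.

\bibitem{CNS} M.~Cederwall, B.~E.~W.~Nilsson and P.~Sundell, ``An action for the super-5-brane in D=11 supergravity,'' hep-th/9712059.

\bibitem{OG} K.~G.~O'Grady, ``EPW-sextics: taxonomy,'' arXiv:1007.3882.

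\bibitem{Bandos} I.~Bandos, ``On Lagrangian approach to self-dual gauge fields in spacetime of nontrivial topology,'' arXiv:1406.5185.

\end{thebibliography}

\end{document}
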